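\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\gg{{\mathfrak g}}
\def\gs{{\mathfrak s}}
\def\C{{\mathbb C}}
\def\ch{{\mathrm{ch}}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}

\title{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds via unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

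\begin{abstract}
We give a short proof of the theorem of Linshaw and Song which determines the global sections of the chiral de Rham complex on a compact Ricci-flat K\"ahler manifold. The invariant theory of arc spaces is replaced by unitarity and a comparison of two characters.
\end{abstract}
\maketitle

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf $\Omega^\ch_X$ of vertex superalgebras, the chiral de Rham complex, whose weight zero part is the sheaf of holomorphic forms. Special holonomy produces global sections of this sheaf. A holomorphic volume form gives eight sections which generate Odake's algebra $\cA_0$ \cite{O,EHKZ}, and a holomorphic symplectic form gives eight sections which generate the small $\cN=4$ algebra $\cA_1$ \cite{BHS}.

Song proved that a K3 surface has no further sections \cite{S1}. In \cite{S2} he treated compact manifolds with holonomy $SU(d)$ or $Sp(\frac d2)$. Using harmonic theory for a modified Dolbeault operator, he identified $\Gamma(X,\Omega^\ch_X)$ with the invariants of a Lie algebra of Cartan type in a $\beta\gamma-bc$ system, and he conjectured that these invariants are $\cA_0$ and $\cA_1$, respectively. Linshaw and Song \cite{LS} proved the conjecture and deduced a description of $\Gamma(X,\Omega^\ch_X)$ for every compact Ricci-flat K\"ahler manifold. Their proof rests on the first fundamental theorems for arc spaces, which they established by standard monomial theory in the series \cite{LSM}, and on an extension of those theorems to odd variables.

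Here we prove the conjecture (Theorem \ref{thm:invariant}) and the description of the global sections (Theorems \ref{thm:product} and \ref{thm:general}) without computing the invariants of any arc space. The idea is as follows. Let $\cI$ be the algebra of invariants and $\cA\subset\cI$ the expected answer. Restricting leading terms to a slice bounds the character of $\cI$ from above. If $\cI\neq\cA$, then by unitarity the orthogonal complement of $\cA$ contains a highest weight vector for the $\cN=2$ or $\cN=4$ algebra. The module it generates also occurs in a Fock space with nonzero momentum, where the Virasoro mode $T_{-1}$ visibly acts as one more free variable. This contributes a factor $(1-q)^{-1}$ to the character, and the upper bound leaves no room for it. The passage from invariants to global sections then needs only one inclusion of Song's theorem, which we prove by a single integration by parts.

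Several ideas come from earlier work. The Hermitian form, Lemmas \ref{lem:contain} and \ref{lem:one}, and the use of curvature as a quadratic vector field are from \cite{S2}. The invariance of a leading term under a current algebra is the first step in \cite{LS}, and Lemma \ref{lem:leading} adapts that argument to a filtration which ignores the fermions. Characters of massive superconformal modules are well known (see \cite{ET} for $\cN=4$), although we need only an elementary lower bound. Excluding extensions because the nonvacuum modules are too large is an idea that appears for Virasoro nets in work of Carpi \cite{C}, following Rehren \cite{R}. We prove what we use from these papers. The results we quote are standard facts on free fermions and affine $\mathfrak{sl}_2$, the basic properties of $\cA_0$, $\cA_1$ and $\Omega^\ch_X$, Bochner's principle, and the decomposition theorem for Ricci-flat K\"ahler manifolds.

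The paper is organized as follows. Sections \ref{sec:free} and \ref{sec:cartan} recall the $\beta\gamma-bc$ system and the action of vector fields on it. Section \ref{sec:inv} contains the two character estimates and the computation of the invariants. Section \ref{sec:cdr} computes the global sections.

\section{$\beta\gamma-bc$ system}\label{sec:free}
\subsection{Free fields}
Our conventions on vertex algebras are those of \cite{Kac}, and brackets are supercommutators. Let $V=\C^d$, with basis $e_1,\dots,e_d$ and coordinates $x_1,\dots,x_d$. The vertex algebra $\cW=\cW(V)$ is generated by even fields $\beta^i,\gamma^i$ and odd fields $b^i,c^i$, $1\le i\le d$, with nontrivial OPEs
$$\beta^i(z)\gamma^j(w)\sim\delta_{ij}(z-w)^{-1},\qquad b^i(z)c^j(w)\sim\delta_{ij}(z-w)^{-1}.$$
Put $\alpha^i=\partial\gamma^i$. We give $\gamma^i$ weight $0$, give $\alpha^i,\beta^i$ weight $1$, and give $b^i,c^i$ weight $\frac12$. A field $P$ of weight $\Delta$ is expanded as $\sum_n P_nz^{-n-\Delta}$, and $P_{(0)}=\Res P(z)$. Thus
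$$[\beta^i_m,\alpha^j_n]=m\,\delta_{ij}\delta_{m+n,0},\qquad [b^i_r,c^j_s]=\delta_{ij}\delta_{r+s,0}.$$
Let $\cS_+(V)$ be the polynomial ring on the $\alpha^i_{-n},\beta^i_{-n}$ with $n\ge1$, and let $\cE(V)$ be the exterior algebra on the $b^i_{-r},c^i_{-r}$ with $r\geq\frac12$. Then $\cW_+=\cS_+(V)\otimes\cE(V)$ is a vertex subalgebra, $\cW=\C[\gamma^1_0,\dots,\gamma^d_0]\otimes\cW_+$, and $\beta^i_0=\partial/\partial\gamma^i_0$. We call the polynomial degree in $\cS_+(V)$ the \emph{length}. The \emph{leading term} of a nonzero vector is its component of greatest length.

The space $\cW_+$ has a positive definite Hermitian form for which $(\alpha^i_n)^*=\beta^i_{-n}$ and $(b^i_r)^*=c^i_{-r}$. For $p>0$, let $\cW_+^p$ be the $\cW_+$-module with the same underlying space and the same nonzero modes, on which $\alpha^1_0=\beta^1_0=p$ and the other $\alpha^i_0,\beta^i_0$ vanish. The formulas for adjoints hold on $\cW_+^p$ as well.

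\subsection{Subalgebras of $\cW_+$}
With summation over $i$ and normal ordering understood, let
$$Q=\beta^ic^i,\quad G=\alpha^ib^i,\quad J=c^ib^i,\quad L=\beta^i\alpha^i-b^i\partial c^i,\quad T=L-\tfrac12\partial J.$$
The operator $T_0$ measures weight. The eigenvalue of $J_0$ is called the \emph{charge}; it is $1$ on $c^i$ and $-1$ on $b^i$. We treat two cases together.

In the \emph{special case}, $\omega=\omega_0=dx_1\wedge\dots\wedge dx_d$, and $\cA=\cA_0(V)$ is generated by $Q,G,J,L$ and
$$D=b^1\cdots b^d,\qquad E=c^1\cdots c^d,\qquad B=Q_{(0)}D,\qquad C=G_{(0)}E.$$
In the \emph{Hamiltonian case}, $d=2l$, $\omega=\omega_1=\sum_{i\le l}dx_{2i-1}\wedge dx_{2i}$, and $\cA=\cA_1(V)$ is generated by $Q,G,J,L$ and
\begin{gather*}
D'=b^{2i-1}b^{2i},\qquad E'=c^{2i-1}c^{2i},\\
B'=Q_{(0)}D'=\beta^{2i-1}b^{2i}-\beta^{2i}b^{2i-1},\qquad C'=G_{(0)}E'=\alpha^{2i-1}c^{2i}-\alpha^{2i}c^{2i-1}.
\end{gather*}
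In both cases the eight fields close under OPE, nonlinearly for $\cA_0$, so they are strong generators \cite{O,BHS}.

Let $\gs$ be the span of the identity and the modes of $T,J,Q,G$, together with the modes of $B',C',D',E'$ in the Hamiltonian case. This is the $\cN=2$, respectively the small $\cN=4$, Lie superalgebra of central charge $3d$. By the \emph{currents} we mean $J$ in the special case and $J,D',E'$ in the Hamiltonian case. The latter generate affine $\mathfrak{sl}_2$ at level $l$. On $\cW_+$ and $\cW_+^p$ we have
\begin{equation}\label{eq:adj}
\begin{gathered}
T_n^*=T_{-n},\qquad J_n^*=J_{-n},\qquad Q_r^*=G_{-r},\qquad D_n^*=\pm E_{-n},\\
(D'_n)^*=-E'_{-n},\qquad (B'_r)^*=C'_{-r},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:comm}
[G_{1/2},Q_{-1/2}]=T_0-\tfrac12J_0,\qquad [(E'_{-1})^*,E'_{-1}]=l-J_0.
\end{equation}

A \emph{highest weight vector} is an eigenvector $a$ of $T_0$ and $J_0$ which is killed by the positive modes in $\gs$, and also by $E'_0$ in the Hamiltonian case. By \eqref{eq:adj} and the PBW theorem, the ratios $(ya,y'a)/(a,a)$ for $y,y'\in U(\gs)$ depend only on the weight and charge of $a$. Since the forms are positive definite, highest weight vectors in $\cW_+$ and $\cW_+^p$ with the same weight and charge generate isomorphic $\gs$-modules.

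\section{Lie algebras of Cartan type and their action on the $\beta\gamma-bc$ system}\label{sec:cartan}
\subsection{Lie algebras of Cartan type}
Write $\partial_i=\partial/\partial x_i$. Let $\Vect_n(V)$ be the space of vector fields whose coefficients are homogeneous of degree $n+1$, and let $\Vect(V,\omega)$ be the Lie algebra of polynomial vector fields preserving $\omega$. If $d=1$, then $\Vect(V,\omega)=\C\partial_1$ and its invariants are $\cW_+=\cA_0(V)$. From now on $d\ge2$.

The linear vector fields in $\Vect(V,\omega)$ form the simple Lie algebra $\gg$ of the group $K=SL(V)$ or $Sp(V)$. The quadratic ones form an irreducible $\gg$-module $\gg_1$, namely the traceless part of $\Sym^2V^*\otimes V$, respectively $\Sym^3V^*$.

\subsection{The action on $\cW$}
By \cite[\S3]{MSV}, a formal change of coordinates $\gamma\mapsto\tilde\gamma$ acts on $\widehat\cW=\C[[\gamma_0^1,\dots,\gamma^d_0]]\otimes\cW_+$ by the automorphism
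\begin{equation}\label{eq:change}
\tilde b^i=\sum_j\frac{\partial\gamma^j}{\partial\tilde\gamma^i}\,b^j,\qquad \tilde c^i=Q_{(0)}\tilde\gamma^i,\qquad \tilde\beta^i=Q_{(0)}\tilde b^i.
\end{equation}
Infinitesimally, a vector field $v=\sum_i v^i\partial_i$ acts by the derivation
$$\cL(v)=\sum_i\big(Q_{(0)}:v^i(\gamma)b^i:\big)_{(0)}.$$
In particular $\cL(\partial_i)=\beta^i_0$, and linear vector fields preserve $\cW_+$. For $w\in\cW_+$, let $\cL^+(v)w\in\cW_+$ be obtained from $\cL(v)w$ by setting $\gamma_0=0$. Define the vertex subalgebra
$$\cI=\cI(V)=\{w\in\cW_+\mid \cL(v)w=0\text{ for all }v\in\gg\oplus\gg_1\}.$$

\begin{lemma}\label{lem:contain}
The eight generators of $\cA$ are unchanged by coordinate changes which preserve $\omega$, and $\cA\subset\cW^{\Vect(V,\omega)}\subset\cI$.
\end{lemma}
\begin{proof}
The fields $Q,G,J,L$ are unchanged whenever the Jacobian determinant is $1$ \cite[Thm.~4.2]{MSV}. The $c^i$ and the functions of $\gamma$ have regular OPEs among themselves, so $E$ or $E'$ transforms as the form $\omega$. Likewise $D$ or $D'$ transforms as the dual polyvector field. The last two generators are obtained by applying $Q_{(0)}$ and $G_{(0)}$. The inclusions follow, because $\cW_+$ is the joint kernel of the $\cL(\partial_i)$.
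\end{proof}

\begin{lemma}\label{lem:one}
If $w\in\cW_+$ is $\gg$-invariant and $\cL^+(v)w=0$ for one nonzero $v\in\gg_1$, then $w\in\cI$.
\end{lemma}
\begin{proof}
Since $[\partial_i,v]\in\gg$, we have $\cL(\partial_i)\cL(v)w=\cL([\partial_i,v])w=0$. Hence $\cL(v)w=\cL^+(v)w=0$. The annihilator of $w$ in $\gg_1$ is therefore a nonzero $\gg$-submodule, so it is all of $\gg_1$.
\end{proof}

\section{$\Vect(V,\omega)$-invariants}\label{sec:inv}
Put $k=1$ in the special case and $k=2$ in the Hamiltonian case. Write $V=V_0\oplus V'$, where $V_0$ is spanned by the first $k$ basis vectors and $V'$ by the others. The stabilizer in $K$ of $e_1\in V$ and $x_1\in V^*$ is $SL(V')$ or $Sp(V')$. Let $\gg'$ be its Lie algebra. Throughout, $0<q<1$, $\chi(M)=\tr_Mq^{T_0}$, and
$$\Phi(q)=\prod_{n\ge2}(1-q^n)^{-1}\prod_{r\in\frac32+\mathbb Z_{\geq0}}(1+q^r)^{2k}.$$

\subsection{An upper bound}
Regard $\cW_+$ as the space of polynomial maps from $V[[t]]\times V^*[[t]]$ to $\cE(V)$, a point of the source being the pair
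$$\alpha(t)=\sum_{n\ge1}\alpha_{-n}t^{n-1},\qquad\beta(t)=\sum_{n\ge1}\beta_{-n}t^{n-1}.$$
The Lie algebra $\gg[t]$ acts on the source and the target, and hence on $\cW_+$. Explicitly, let $\xi=\sum\xi_{ij}x_j\partial_i\in\gg$. On $\cE(V)$, the element $\xi t^s$ acts as the $s$-th mode of $\sum\xi_{ij}:c^jb^i:$. On $\cS_+(V)$, it acts as the derivation sending $P_{-n}$ to $(\cL(\xi)P)_{-n+s}$ if $s<n$ and to $0$ otherwise, for $P=\alpha^i,\beta^i$. For $s=0$ this action is $\cL(\xi)$.

\begin{lemma}\label{lem:leading}
The leading term $f$ of any nonzero $a\in\cI$ is $\gg[t]$-invariant.
\end{lemma}
\begin{proof}
The action of $\gg$ preserves length, so $\gg$ kills $f$. Let $\xi=x_1\partial_2\in\gg$. Since $x_1^2\partial_1-2x_1x_2\partial_2\in\gg_1$ and
$$[x_1^2\partial_1-2x_1x_2\partial_2,\;x_1^n\partial_2]=(n+2)x_1^{n+1}\partial_2,$$
the vector $a$ is killed by $v_n=x_1^{n+1}\partial_2/(n+1)$ for every $n\ge0$. We have
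$$\cL^+(v_n)=\Res\Big(\frac{(\gamma_-+\gamma_+)^{n+1}}{n+1}\,(\beta_-+\beta_+)+(\gamma_-+\gamma_+)^n\,c^1(z)b^2(z)\Big),$$
where the creation and annihilation parts of $\gamma^1(z)-\gamma^1_0$ and $\beta^2(z)$ are
\begin{align*}
\gamma_-&=\sum_{m\ge1}\frac{\alpha^1_{-m}}{m}z^m,&\gamma_+&=-\sum_{m\ge1}z^{-m}\frac{\partial}{\partial\beta^1_{-m}},\\
\beta_-&=\sum_{m\ge1}\beta^2_{-m}z^{m-1},&\beta_+&=-\partial_z\sum_{m\ge1}z^{-m}\frac{\partial}{\partial\alpha^2_{-m}}.
\end{align*}
The term $\gamma_-^{n+1}\beta_-$ has no residue, so $\cL^+(v_n)$ raises length by at most $n$. After integrating the term $\gamma_-^{n+1}\beta_+$ by parts, the component which raises length by exactly $n$ is
$$\Res\,\gamma_-^n\Big(\partial_z\gamma_-\sum_{m\ge1}z^{-m}\frac{\partial}{\partial\alpha^2_{-m}}+\beta_-\gamma_++c^1(z)b^2(z)\Big)=\Res\,\gamma_-^n\sum_{s\ge0}z^{-s-1}\,\xi t^s.$$
This operator therefore kills $f$.

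Now $\xi t^sf=0$ for large $s$. Suppose $n$ is the largest integer with $\xi t^nf\ne0$. Since $\gamma_-^n=(\alpha^1_{-1})^nz^n+O(z^{n+1})$, we get $(\alpha^1_{-1})^n\,\xi t^nf=0$, a contradiction. So all $\xi t^s$ kill $f$. Together with the simple Lie algebra $\gg$, they generate $\gg[t]$.
\end{proof}

Let $H=\cL(x_2\partial_2-x_1\partial_1)$. It has eigenvalue $1$ on $\beta^1,b^1,\alpha^2,c^2$, eigenvalue $-1$ on $\alpha^1,c^1,\beta^2,b^2$, and kills the other generators. Let $\cF=\cE(V')^{\gg'[t]}$.

\begin{prop}\label{prop:upper}
$\chi(\cI)\le(1+q^{-1/2})^k(1+q^{1/2})^k\,\Phi(q)\,\tr_\cF q^{T_0+H}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:leading}, it suffices to bound the character of $\cW_+^{\gg[t]}$. An element $f$ of this space depends only on $\alpha(t),\beta(t)$ modulo $t^N$ for some $N$, and for large $N$ it is equivariant under the connected group $K(\C[t]/t^N)$. Let $\rho(f)$ be its restriction to the pairs $(e_1,\lambda(t)x_1)$ with $\lambda(t)\in\C[[t]]$.

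Every pair for which $\lambda(t)=\langle\beta(t),\alpha(t)\rangle$ is a unit can be moved to this form by the group. Indeed, $\alpha(t)$ extends to a unimodular, respectively symplectic, basis whose other vectors lie in the kernel of $\beta(t)$. Such pairs are dense, so $\rho$ is injective. The pairs $(e_1,\lambda(t)x_1)$ are fixed by $\gg'[t]$, so
$$\rho(f)\in\C[\beta^1_{-1},\beta^1_{-2},\dots]\otimes\cE(V_0)\otimes\cF.$$

The map $\rho$ sets $\alpha^1_{-1}$ equal to $1$, keeps the $\beta^1_{-n}$, and sets the other even variables equal to $0$. It commutes with $T_0+H$, because $\alpha^1_{-1}$ has degree $0$ for this grading. Moreover $H$ kills $f$. So $\chi(\cI)$ is at most the trace of $q^{T_0+H}$ on the displayed space. The polynomial ring contributes $\prod_{n\ge2}(1-q^n)^{-1}$. In $\cE(V_0)$, there are $k$ families of generators of degrees $\frac32,\frac52,\dots$ and $k$ families of degrees $-\frac12,\frac12,\frac32,\dots$. This gives the stated bound.
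\end{proof}

\subsection{A lower bound}
Call an integer $j$ \emph{admissible} if $|j|\le d-1$ in the special case, and if $0\le j\le l-1$ in the Hamiltonian case. For such $j$, define a vector $u_j\in\cE(V')$ of charge $j$ and weight $|j|/2$ as follows. In the special case $u_j=c^2c^3\cdots c^{j+1}$ for $j\ge0$, and $u_j=b^2b^3\cdots b^{1-j}$ for $j<0$. In the Hamiltonian case $u_j=c^3c^5\cdots c^{2j+1}$. Empty products are $1$. Let $\cX_j\subset\cE(V')$ be the module generated by $u_j$ under the currents of $\cE(V')$.

\begin{prop}\label{prop:lower}
Let $a\in\cW_+$ be a highest weight vector of admissible charge $j$ and weight $h>|j|/2$. Then
$$\chi(U(\gs)a)\ge\frac{q^{h-|j|/2}}{1-q}\,\Phi(q)\,\chi(\cX_j).$$
\end{prop}
\begin{proof}
Put $p=\sqrt{h-|j|/2}$. We have $\cW_+^p=\cW_+^p(V_0)\otimes\cW_+(V')$, and $\gs$ acts diagonally. The vector $1$ in the first factor is a highest weight vector of weight $p^2$ and charge $0$, and $u_j$ is a highest weight vector in the second factor. So $u=1\otimes u_j$ is a highest weight vector of weight $h$ and charge $j$, and $U(\gs)a\cong U(\gs)u$.

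Choose products $y_\mu$ of nonpositive modes of the currents which, acting in $\cE(V')$, send $u_j$ to a basis of $\cX_j$. It suffices to prove that the vectors
\begin{equation}\label{eq:monomials}
T_{-n_1}\cdots T_{-n_m}\,S\,y_\mu u,\qquad n_1\ge\dots\ge n_m\ge1,
\end{equation}
are linearly independent. Here $S$ runs over the ordered products of distinct modes, of index at most $-\frac32$, of the $2k$ odd fields $Q,G$ or $Q,G,B',C'$.

We take components of greatest length. For $T_{-n}$, this is multiplication by
$$\lambda_1=p(\alpha^1_{-1}+\beta^1_{-1}),\qquad \lambda_n=\sum_i\sum_{0<s<n}\alpha^i_{-s}\beta^i_{s-n}\quad(n\ge2).$$
These polynomials are algebraically independent, since $\lambda_1$ is nonconstant and, for $n\ge2$, $\lambda_n$ is the first to involve $\beta^2_{1-n}$. For $Q_{-r}$, the component of greatest length is $\bar Q_{-r}=\sum_i\sum_{n\ge1}\beta^i_{-n}c^i_{n-r}$, and similarly for the other odd fields. Let $\bar S$ be the corresponding product. It now suffices to show that the polynomial maps $\bar Sy_\mu u\in\cS_+(V)\otimes\cE(V)$ are linearly independent over $\cS_+(V)$. This will follow if their values at one point are linearly independent, since any finite set of them then has a nonzero maximal minor.

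Take the point $(\alpha(t),\beta(t))=(e_1,x_1)$. There $\bar Q_{-r},\bar G_{-r},\bar B'_{-r},\bar C'_{-r}$ become $c^1_{1-r},b^1_{1-r},b^2_{1-r},c^2_{1-r}$, respectively. As $r\ge\frac32$, the operators $\bar S$ become the monomial basis of the exterior algebra $\cE(V_0)$. The space $\cE(V)=\cE(V_0)\otimes\cE(V')$ is free over this algebra. Modulo its augmentation ideal, the vectors $y_\mu u$ reduce to the chosen basis of $\cX_j$. Hence the $y_\mu u$ are linearly independent over $\cE(V_0)$, as required.
\end{proof}

\subsection{Comparison of the bounds}
The two bounds differ in their purely fermionic factors, which are easy to compare.

\begin{lemma}\label{lem:fermion}
For admissible $j$, we have $\tr_\cF q^{T_0+H}/\chi(\cX_j)=O\big((1-q)^{-1/2}\big)$ as $q\to1$.
\end{lemma}
\begin{proof}
In the special case $\cX_j$ is a Heisenberg Fock module, so $\chi(\cX_j)=q^{|j|/2}\prod_{n\ge1}(1-q^n)^{-1}$. The boson--fermion correspondence \cite[Ch.~5]{Kac} identifies $\cE(V')$ with the vertex algebra of the lattice $\mathbb Z^{d-1}$. The vectors killed by $\mathfrak h'[t]$, where $\mathfrak h'\subset\gg'$ is the diagonal subalgebra, form the sum of the Fock modules for $J$ generated by the lattice vectors $e^{(m,\dots,m)}$. This sum contains $\cF$. Hence the ratio is at most $q^{-|j|/2}\sum_{m\in\mathbb Z}q^{(d-1)m^2/2+m}$, which is $O((1-q)^{-1/2})$ by comparison with a Gaussian integral.

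In the Hamiltonian case $H=0$ on $\cE(V')$, and we may assume $l\ge2$. The space $\cE(V')$ carries commuting unitary actions of affine $\mathfrak{sp}_{2l-2}$ at level $1$ and affine $\mathfrak{sl}_2$ at level $l-1$. Their Sugawara central charges add up to
$$\frac{(l-1)(2l-1)}{l+1}+\frac{3(l-1)}{l+1}=2l-2,$$
the central charge of $\cE(V')$. So by unitarity the two Sugawara vectors add up to the conformal vector \cite{GKO}. The zero mode of the first vanishes on $\cF$. Therefore an affine $\mathfrak{sl}_2$ highest weight vector in $\cF$ of charge $n$, $0\le n\le l-1$, has weight $\frac{n(n+2)}{4(l+1)}\le\frac n4$. But a vector of charge $n$ has weight at least $\frac n2$. Thus the vector is a multiple of the vacuum, and $\cF=\cX_0$.

Finally, $\cX_j$ is the integrable module of level $l-1$ and spin $j/2$. By the asymptotics of integrable characters \cite{KP}, the ratio $\chi(\cX_j)/\chi(\cX_0)$ tends to $\sin\frac{(j+1)\pi}{l+1}\big/\sin\frac{\pi}{l+1}>0$ as $q\to1$.
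\end{proof}

\begin{thm}\label{thm:invariant}
We have $\cI=\cA$. In particular,
$$\cW(V)^{\Vect(V,\omega_0)}=\cA_0(V),\qquad\cW(V)^{\Vect(V,\omega_1)}=\cA_1(V).$$
\end{thm}
\begin{proof}
By Lemma \ref{lem:contain}, $\cI$ is an $\cA$-submodule of $\cW_+$. By \eqref{eq:adj}, $M=\cI\cap\cA^\perp$ is stable under $\gs$, and in the special case also under the modes of $D$ and $E$. The weight spaces are finite-dimensional, so $\cI=\cA\oplus M$. Suppose that $M\ne0$. Choose a nonzero $a\in M$ of least weight $h$ and, subject to this, of greatest charge $j$. Then $a$ is a highest weight vector.

We claim that $h>|j|/2$. Otherwise $a$ lies in the exterior algebra on the $c^i_{-1/2}$ or in the one on the $b^i_{-1/2}$. The $\gg$-invariants in these algebras are spanned by $1,E,D$ in the special case, and by the powers of $E'$ and of $D'$ in the Hamiltonian case. They lie in $\cA$, whereas $a\perp\cA$.

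Next we show that $j$ is admissible. In the special case, the boson--fermion correspondence gives
$$E(z)=\sigma\,z^{J_0}\exp\Big(\sum_{n>0}\frac{J_{-n}}{n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{J_n}{n}z^{-n}\Big)$$
with $\sigma$ invertible. So $E_{-j-d/2}\,a=\sigma a$ is a nonzero vector of $M$ of weight $h+j+d/2$, and therefore $j\ge-d/2$. In the same way $D$ gives $j\le d/2$. Thus $|j|\le d/2\le d-1$.

In the Hamiltonian case, $j\ge0$ because $a$ is a highest weight vector for $\mathfrak{sl}_2$. By \eqref{eq:comm}, the vector $a'=Q_{-1/2}a$ satisfies $\|a'\|^2=(h-j/2)\|a\|^2>0$. It is killed by $(E'_{-1})^*$, since $M$ has no vectors of weight $h-\frac12$. Hence
$$0\le\|E'_{-1}a'\|^2=(l-j-1)\|a'\|^2,$$
and $j\le l-1$.

Now $U(\gs)a\subset\cI$. Combining Propositions \ref{prop:upper} and \ref{prop:lower} and cancelling $\Phi(q)$, we obtain
$$\frac{q^{h-|j|/2}}{1-q}\le(1+q^{-1/2})^k(1+q^{1/2})^k\,\frac{\tr_\cF q^{T_0+H}}{\chi(\cX_j)}.$$
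By Lemma \ref{lem:fermion}, this fails for $q$ close to $1$. So $M=0$.
\end{proof}

\section{Chiral de Rham complex}\label{sec:cdr}
Let $Y$ be a connected complex manifold of dimension $d$. On a chart $(U,\gamma^1,\dots,\gamma^d)$, the sections of $\Omega^\ch_Y$ are $\mathcal O(U)\otimes\cW_+$, and the charts are glued by \eqref{eq:change}. The sheaf is graded by conformal weight with respect to $L$. The corresponding graded pieces of $\cW_+$ are finite-dimensional, and are sums of tensor representations of $GL(V)$.

\subsection{The lowest component of a section}
Give $\gamma^i_0$ and $\alpha^i_{-n}$ \emph{order} $1$, give $\beta^i_{-n}$ order $-1$, and give the odd variables order $0$. Then $\cL(v)$ raises order by $n$ for $v\in\Vect_n(V)$. The order is a vertex algebra grading on $\cW_+$, and the generators of $\cA$ are homogeneous for it.

In a chart, a section $a$ of fixed conformal weight is a finite sum of holomorphic maps $a_\mu:U\to\cW_+$, where $a_\mu$ takes values of order $\mu$. Its Taylor expansion at $y\in U$, in coordinates centered at $y$, is an element $\hat a\in\widehat\cW$. A linear change of coordinates preserves order. A change $\tilde\gamma=\gamma+v(\gamma)+O(|\gamma|^3)$ with $v$ quadratic replaces $\hat a$ by $(1-\cL(v)+\cdots)\hat a$, where the omitted terms raise order by at least $2$.

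It follows that the condition ``$a_\mu=0$ for all $\mu<\nu$'' does not depend on the chart. When it holds, $a_\nu$ is a holomorphic section of the tensor bundle associated with the order $\nu$ part of $\cW_+$. The next component transforms as a tensor under linear changes, and under the second kind of change it transforms by
\begin{equation}\label{eq:next}
\tilde a_{\nu+1}(y)=a_{\nu+1}(y)-\cL^+(v)a_\nu(y).
\end{equation}

Suppose that $Y$ has a K\"ahler metric $g$ with Christoffel symbols $\Gamma^i_{jk}$. Up to sign, its curvature tensor is $R^i_{jk\bar m}=\partial\Gamma^i_{jk}/\partial\bar\gamma^m$. At each point we form the quadratic vector fields
$$\Gamma=\tfrac12\sum\Gamma^i_{jk}\,x_jx_k\partial_i,\qquad R_{\bar m}=\tfrac12\sum R^i_{jk\bar m}\,x_jx_k\partial_i.$$

\begin{prop}\label{prop:curvature}
Let $Y$ be compact, K\"ahler and Ricci-flat. Let $a$ be a global section of $\Omega^\ch_Y$ of fixed conformal weight, with $a_\mu=0$ for $\mu<\nu$. Then $a_\nu$ is parallel, and $\cL^+(R_{\bar m})a_\nu=0$ for all $m$.
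\end{prop}
\begin{proof}
By Bochner's principle, a holomorphic tensor field on a compact Ricci-flat K\"ahler manifold is parallel \cite{Be}. This gives the first claim.

In coordinates centered at $y$, the change $\tilde\gamma=\gamma+\Gamma|_y(\gamma)$ produces a chart whose Christoffel symbols vanish at $y$. Any two such charts differ by a linear map, up to cubic terms. So by \eqref{eq:next},
$$s=a_{\nu+1}-\cL^+(\Gamma)a_\nu$$
is a globally defined smooth section of a tensor bundle. Since $a_\nu$ and $a_{\nu+1}$ are holomorphic,
$$\bar\partial s=-\sum_m\cL^+(R_{\bar m})a_\nu\;d\bar\gamma^m.$$
The map $(v,w)\mapsto\cL^+(v)w$ is $GL(V)$-equivariant, and $a_\nu$ is parallel. Hence $\bar\partial^*\bar\partial s$ is a linear function of the tensor
$$\sum_{m,n}g^{n\bar m}\nabla_nR^i_{jk\bar m}=\nabla_j\sum_{m,n}g^{n\bar m}R^i_{nk\bar m}=0,$$
where we used the second Bianchi identity and the vanishing of the Ricci tensor. Therefore $\|\bar\partial s\|^2=(s,\bar\partial^*\bar\partial s)=0$.
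\end{proof}

\subsection{Global sections}
Let $X$ be a compact K\"ahler manifold of dimension $d\ge 2$ with holonomy $SU(d)$ or $Sp(\frac d2)$. It is Ricci-flat, and it has a parallel holomorphic volume form or symplectic form. It is covered by charts in which this form is $\omega_0$ or $\omega_1$. By Lemma \ref{lem:contain}, the eight generators glue to global sections. They strongly generate a subalgebra $\cA(X)\subset\Gamma(X,\Omega^\ch_X)$, which any such chart identifies with $\cA_0(\C^d)$ or $\cA_1(\C^d)$.

\begin{thm}\label{thm:product}
Let $Y=Z\times X_1\times\dots\times X_n$, where $Z$ is a flat K\"ahler torus of complex dimension $d_0\ge0$, and each $X_\kappa$ is a compact K\"ahler manifold of dimension $d_\kappa\geq2$ with holonomy $SU(d_\kappa)$ or $Sp(\frac{d_\kappa}2)$. Then
$$\Gamma(Y,\Omega^\ch_Y)=\cW_+(\C^{d_0})\otimes\cA(X_1)\otimes\dots\otimes\cA(X_n).$$
In particular, $\Gamma(X,\Omega^\ch_X)=\cA(X)$ is isomorphic to $\cA_0(\C^d)$ if $X$ has holonomy $SU(d)$, and to $\cA_1(\C^d)$ if $X$ has holonomy $Sp(\frac d2)$. In each case it is strongly generated by the eight sections above.
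\end{thm}
\begin{proof}
We use products of flat charts on $Z$ and of the charts just described on the $X_\kappa$. Every element of
$$\cB=\cW_+(\C^{d_0})\otimes\cA(\C^{d_1})\otimes\dots\otimes\cA(\C^{d_n})$$
defines a global section which is constant in all these charts. We must show that there are no other sections. Fix a point $y$ at which the curvature of every $X_\kappa$ is nonzero. Such a point exists because the holonomy groups are not discrete.

Let $a$ be a global section of fixed conformal weight with $a_\mu=0$ for $\mu<\nu$, and put $w=a_\nu(y)$. By Proposition \ref{prop:curvature}, $w$ is fixed by the holonomy group. So for each $\kappa$ it is killed by the Lie algebra $\gg$ of the factor $\C^{d_\kappa}$, which is the complexified holonomy algebra of $X_\kappa$.

Choose a direction $m$ along $X_\kappa$ with $R_{\bar m}\neq0$ at $y$. Then $R_{\bar m}$ is a vector field on $\C^{d_\kappa}$. The linear vector fields $[\partial_j,R_{\bar m}]$ are curvature endomorphisms, so they lie in $\gg$. Thus the Lie derivative of $\omega$ along $R_{\bar m}$ has coefficients which are both linear and constant, and so $R_{\bar m}\in\gg_1$. By Proposition \ref{prop:curvature}, $\cL^+(R_{\bar m})w=0$. Applying Lemma \ref{lem:one} and Theorem \ref{thm:invariant} in each factor, we conclude that $w\in\cB$.

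Subtract from $a$ the global section defined by $w$. The order $\nu$ component of the difference is parallel and vanishes at $y$, so it is zero. Only finitely many orders occur in a given conformal weight, so by induction $a$ comes from $\cB$.
\end{proof}

\subsection{Global sections: general case}
By the decomposition theorem \cite[Th\'eor\`eme 1]{Be}, a compact connected Ricci-flat K\"ahler manifold $X$ has a finite unramified cover $Y$ which is a K\"ahler product as in Theorem \ref{thm:product}, with each $X_\kappa$ simply connected. Any finite cover of $Y$ has the same form, with $Z$ replaced by a finite cover. Passing to the Galois closure, we may therefore take $Y\to X$ to be normal.

\begin{thm}\label{thm:general}
Let $X$ be a compact Ricci-flat K\"ahler manifold, and let $\pi:Y=Z\times X_1\times\dots\times X_n\to X$ be a finite normal cover of this form, with covering group $\Pi$. Then pullback is an isomorphism of vertex algebras
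$$\Gamma(X,\Omega^\ch_X)\cong\big(\cW_+(\C^{d_0})\otimes\cA(X_1)\otimes\dots\otimes\cA(X_n)\big)^{\Pi}.$$
\end{thm}
\begin{proof}
Since $\pi$ is a local biholomorphism, $\Omega^\ch_Y=\pi^{-1}\Omega^\ch_X$. By the sheaf axiom, the sections over $X$ are the $\Pi$-invariant sections over $Y$. Now apply Theorem \ref{thm:product}.
\end{proof}

\end{document}
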